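\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hmu}{H_\mu}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Lg}{\mathcal L}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nx}{\bigcirc}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\G}{\mathcal G}
\newcommand{\op}{{[}}
\newcommand{\cl}{{]}}

\title{The Cost of Quantifiers for Asynchronous Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}

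\begin{document}
\maketitle

\begin{abstract}
The fixpoint calculus $\Hmu$ of Gutsfeld, M\"uller-Olm and Ohrem specifies asynchronous hyperproperties. It is highly undecidable, but model checking becomes decidable if formulas pass from one trace to another only a bounded number of times. For $k\ge2$ contexts and $d$ quantifier alternations, the known upper bound is $(d+k-2)\cls{EXPSPACE}$, and its optimality was left open. We show that only the first alternation matters: the problem is $(k-1)\cls{EXPSPACE}$-complete for every $d\ge1$, and it is in $\cls{NLOGSPACE}$ for every fixed formula. Satisfiability of this fragment was known to be decidable for $\exists^*\forall^*$ prefixes. We show that it is decidable for all prefixes, is $k\cls{NEXPTIME}$-complete, and we determine its complexity for each individual prefix. For the unrestricted logic, satisfiability is $\Sigma^1_2$-complete, and model checking with $d$ alternations is complete for level $d+2$ of the analytical hierarchy.
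\end{abstract}

\section{Introduction}

Hyperproperties \cite{CS10} relate several executions of a system. The best known logic for them, HyperLTL \cite{C14}, moves through all executions at the same speed. The calculus $\Hmu$ of Gutsfeld, M\"uller-Olm and Ohrem \cite{GMO} has a separate next operator for each trace and can therefore compare executions that drift apart. Its model checking and satisfiability problems are $\Sigma^1_2$-hard, so \cite{GMO} introduces two decidable restrictions. The first bounds the distance between the traces. The second allows arbitrary distances, but only $k$ \emph{contexts}, that is, phases in which a single trace advances.

For the second restriction, the role of quantifiers has not been understood. The model checking algorithm of \cite{GMO} pays one exponential for each quantifier alternation. For HyperLTL this is unavoidable \cite{Rabe}. For context-bounded formulas, a matching lower bound was obtained only for the first alternation, and the effect of further alternations was posed as an open question \cite[Section~6]{GMO}. Satisfiability was treated only for $\exists^*\forall^*$ prefixes, because $\forall\exists$ is undecidable already for HyperLTL \cite{FH16}.

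We prove three results.
\begin{itemize}
\item For $k\ge2$, model checking $k$-context-bounded formulas is $(k-1)\cls{EXPSPACE}$-complete for every prefix with an alternation, and also when the prefix is unrestricted. For $d$ alternations, this removes $d-1$ exponentials from the known bound. For a fixed formula, the known bound is a tower in the size of the structure whose height grows with $d$. We replace it by $\cls{NLOGSPACE}$ (Theorem~\ref{thm:mc}).
\item Satisfiability is decidable for the whole fragment. Every prefix with at least two quantifiers is complete for one of five classes between $(k-2)\cls{EXPSPACE}$ and $k\cls{NEXPTIME}$ (Theorem~\ref{thm:sat}).
\item Without a context bound, the $\Sigma^1_2$ lower bound is optimal for satisfiability, whereas in model checking every alternation adds one level of the analytical hierarchy (Theorem~\ref{thm:full}).
\end{itemize}
The first two results have a common cause. A context-bounded formula distinguishes only finitely many types of traces, and these types do not depend on the quantifiers. The prefix thus behaves like a prefix of monadic first-order logic. The finer classification arises because one evaluation of the quantifier-free part inspects only a small portion of each type.

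Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cb} develops types for the upper bounds and an encoding for the lower bounds. Sections~\ref{sec:mc} and~\ref{sec:sat} apply them to model checking and satisfiability. Section~\ref{sec:full} treats the unrestricted logic, and Section~\ref{sec:concl} concludes.

\medskip\noindent\textbf{Related work:}
The closest work is \cite{GMO}, and we use two of its ideas. Its emptiness test splits a context-bounded run into independent runs on the individual words by means of nested guesses. Theorem~\ref{thm:cover} is a form of this decomposition, which we prove directly for formulas. What is new is its use for quantifiers. Its lower bounds use Stockmeyer's nested counters \cite{Sto}, and so do ours. In particular, $(k-1)\cls{EXPSPACE}$-hardness of model checking with one alternation is due to \cite{GMO}. We reprove it with two quantifiers instead of three.

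Finite unions of products of regular languages are known as recognisable relations. Their connection with automata that read one tape after the other is classical; see \cite{FL}. Types, small models and tilings are the standard tools for prefix classes of monadic first-order logic \cite{Lewis,Furer,BGG}. Decidable cases of HyperLTL satisfiability beyond $\exists^*\forall^*$ have been obtained by other restrictions, for instance on temporal depth \cite{MZ}.

Further asynchronous hyperlogics are studied in \cite{BPS,GMO24}. Regaud and Zimmermann \cite{RZa,RZb} show that model checking for several such logics is equivalent to truth in second-order arithmetic. Together with the embeddings of \cite{BPS}, this gives the same lower bound for $\Hmu$ with unbounded alternation. Theorem~\ref{thm:full} identifies the exact level for each alternation depth. Its satisfiability bound uses the countable model argument of \cite{FZ,FKTZ}.

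\section{Preliminaries}\label{sec:prelim}

A Kripke structure $\K$ is a finite directed graph without dead ends, with an initial state and a labelling of states by subsets of a finite set $\AP$. Its traces are the label sequences of infinite paths from the initial state. A closed $\Hmu$ formula has the form $\varphi=Q_1x_1\dots Q_nx_n.\psi$, where $Q_i\in\{\exists,\forall\}$ and
\[
\psi::=a_x\mid\neg a_x\mid X\mid\nx_x\psi\mid\psi\lor\psi\mid\psi\land\psi\mid\mu X.\psi\mid\nu X.\psi .
\]
As in \cite{GMO}, every predicate $X$ has one binder and occurs only directly behind a next operator. Negation denotes dualisation. The \emph{prefix} of $\varphi$ is the word $Q_1\dots Q_n$, and its \emph{alternation depth} is the number of changes of quantifier in this word. Our upper bounds hold when formulas are given as DAGs, and our lower bounds hold when they are given as trees.

Quantifiers range over a non-empty set $\T$ of traces. Model checking asks whether the traces of $\K$ satisfy $\varphi$. Satisfiability asks whether some $\T$ does. The alphabet $\Sigma$ is the set of labels of $\K$ in the first case and $2^{\AP}$ in the second. We count $|\Sigma|$ towards the size of the input, as one does for automata. This makes no difference for model checking or for fixed $\AP$. Section~\ref{sec:boundary} treats the other convention.

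We describe the semantics of $\psi$ by games. A \emph{game graph} with $n$ directions is a finite rooted graph whose nodes carry priorities. It has $\lor$-nodes, $\land$-nodes, \emph{step nodes} with a direction and one successor, and \emph{test nodes} with a direction, a set of letters and no successor. Every cycle must contain a step node. Positions are pairs $(q,\bar w)$ of a node and a tuple $\bar w\in(\Sigma^\omega)^n$. Eve moves at $\lor$-nodes, Adam moves at $\land$-nodes, and a player who cannot move loses. A step in direction $i$ deletes the first letter of $w_i$. A test in direction $i$ ends the play, and Eve wins iff the first letter of $w_i$ is in the given set. She wins an infinite play iff the least priority seen infinitely often is even. We write $\sem q$ for the set of tuples $\bar w$ such that Eve wins from $(q,\bar w)$. The dual graph defines the complement.

The subformulas of $\psi$, with an edge from each predicate to its binder and the usual priorities, form a game graph. By the game characterisation of the $\mu$-calculus \cite{EJ}, applied to the grid of offsets, the set $\sem\psi$ at its root consists of the tuples that satisfy $\psi$ in the sense of \cite{GMO}.

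The step nodes on a path of the graph split into maximal segments of equal direction, called \emph{contexts}. Tests are not counted. A graph or formula is \emph{$k$-context-bounded} if every path from the root has at most $k$ contexts. This is the syntactic fragment of \cite[Section~4]{GMO}. It is closed under Boolean operations. Unless stated otherwise, $k\ge2$ is fixed.

A game graph with one direction is called an \emph{automaton}. It is an alternating parity automaton whose transition formulas are written as circuits. Union, intersection and complement have linear cost. Every $\omega$-regular language is defined by a formula with one trace variable, and we have the following standard bounds; see \cite{Vardi,DK,DGL}.

\begin{proposition}\label{prop:apa}
For an automaton of size $s\ge|\Sigma|$, non-emptiness is decidable in space $\poly(s)$. Whether it accepts a trace of $\K$ is decidable in nondeterministic space $\poly(s)+O(\log|\K|)$.
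\end{proposition}

Let $g(0,m)=m$ and $g(j+1,m)=2^{g(j,m)}$. The classes $j\cls{EXPSPACE}$, $j\cls{EXPTIME}$ and $j\cls{NEXPTIME}$ are defined by the bounds $g(j,\poly(m))$, so $0\cls{EXPSPACE}=\cls{PSPACE}$. We use Savitch's theorem freely. Alternating space $g(j,\poly(m))$ equals $(j+1)\cls{EXPTIME}$ \cite{CKS}. The next statement follows from \cite[Theorem~6.1.2]{BGG}.

\begin{proposition}\label{prop:tiling}
For each $j\ge1$ there are a finite set $\Theta$ and relations $H,V\subseteq\Theta^2$ for which the following problem is $j\cls{NEXPTIME}$-hard. Given $\theta_0,\dots,\theta_{e-1}\in\Theta$ and $h\ge e$ in unary, let $W=g(j,h)$. Is there a map $f:\mathbb Z_W^2\to\Theta$ with $f(i,0)=\theta_i$ for $i<e$ and, for all points $p$,
\[(f(p),f(p+(1,0)))\in H\quad\text{and}\quad(f(p),f(p+(0,1)))\in V\,?\]
\end{proposition}

\section{Context-Bounded Formulas}\label{sec:cb}

\subsection{Covers and Types}

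We first separate the traces from each other.

\begin{definition}
A \emph{cover} of width $b$ of a relation $R\subseteq(\Sigma^\omega)^n$ consists of a set $D\subseteq\{0,1\}^b$ of indices and automata $\A_{\tau,i}$ of size at most $b$, for $\tau\in D$ and $i\le n$, such that
\[R=\bigcup_{\tau\in D}\Lg(\A_{\tau,1})\times\dots\times\Lg(\A_{\tau,n}).\]
We call these products \emph{rectangles}, and $\A_{\tau,i}$ is \emph{side} $i$ of rectangle $\tau$.
\end{definition}

\begin{theorem}\label{thm:cover}
Let $\psi$ be a $k$-context-bounded game graph with $n$ directions, and let $m=|\psi|+n+|\Sigma|$. Then $\sem\psi$ has a cover of width $B\le g(k-2,\poly(m))$. Membership in $D$ and the automaton $\A_{\tau,i}$ can be computed in time $\poly(B)$.
\end{theorem}

\begin{proof}
Assume that all nodes are reachable. The \emph{rank} of a step node is the largest number of contexts on a path starting in it. It is at most $k$.

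Let $p$ be a step node of direction $i$. Explore the graph from $p$, stopping at step nodes of other directions. These nodes are the \emph{exits} of $p$, and their ranks are smaller than that of $p$. Until a play from $(p,\bar w)$ meets an exit, only $w_i$ changes. So the outcomes of tests in other directions depend only on the tuple $\bar a$ of first letters of $\bar w$. Let $G_p^{\bar a}$ be the explored graph with these tests replaced by their outcomes. The parity condition ignores finite prefixes, which gives:
\begin{quote}
$(*)$ $\bar w\in\sem p$ iff Eve wins from $(p,\bar w)$ in $G_p^{\bar a}$, where a play that reaches an exit position $(q,\bar w')$ stops and is won by Eve iff $\bar w'\in\sem q$.
\end{quote}
If $p$ has rank one, it has no exits. Then $G_p^{\bar a}$ is an automaton, and $\bar w\in\sem p$ iff this automaton accepts $w_i$.

We build covers of $\sem p$ by induction on the rank. Every index includes a tuple $\bar a\in\Sigma^n$, and side $j$ always checks that its word starts with $a_j$. We describe the remaining checks.

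\emph{Rank at most two.} An index is a pair $(\bar a,S)$, where $S$ is a set of pairs $(q,c)$ of an exit and a letter. For $j\ne i$, side $j$ is the intersection of the automata $G_q^{\bar a[i\mapsto c]}$ over all $(q,c)\in S$ with $q$ of direction $j$. Side $i$ is $G_p^{\bar a}$ with each exit $q$ replaced by a test for $\{c\mid(q,c)\in S\}$. The width is $\poly(m)$.

Fix $\bar w$ with first letters $\bar a$. Let $S^*$ contain $(q,c)$ iff $G_q^{\bar a[i\mapsto c]}$ accepts the word in the direction of $q$. The sides $j\neq i$ all accept iff $S\subseteq S^*$. For $S=S^*$, the new tests give exactly the outcomes in $(*)$. For $S\subseteq S^*$, they are no more favourable to Eve. Hence $\bar w$ lies in some rectangle iff $\bar w\in\sem p$.

\emph{Higher rank.} Let every exit $q$ have a cover $(\A^q_{\tau,j})_{\tau\in D_q}$ of width $b\ge m$. An index is now a pair $(\bar a,S)$ with $S\subseteq\{(q,\tau)\mid\tau\in D_q\}$. For $j\ne i$, side $j$ is the intersection of the $\A^q_{\tau,j}$ with $(q,\tau)\in S$. Side $i$ is $G_p^{\bar a}$ with each exit $q$ replaced by the union of the $\A^q_{\tau,i}$ with $(q,\tau)\in S$. The width is $2^{O(b)}$.

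Given $\bar w$, let $S^*$ contain $(q,\tau)$ iff $\A^q_{\tau,j}$ accepts $w_j$ for all $j\ne i$. For $S=S^*$, the union that replaces $q$ accepts a suffix $w'$ of $w_i$ iff $\bar w[i\mapsto w']\in\sem q$. Correctness follows as before.

\emph{The root.} The nodes reached from the root before any step is taken form an acyclic monotone circuit whose inputs are tests and step nodes. An index consists of $\bar a$, a set $S$ of step nodes that together with $\bar a$ makes the circuit true, and an index $\tau_p$ from the cover of each $p\in S$. Side $j$ is the intersection of the sides $j$ of the rectangles $\tau_p$. This increases the width by a factor of $\poly(m)$.

The exponential step is applied at most $k-2$ times. At each application, the covers of the exits can be listed in time polynomial in the new width.
\end{proof}

For the rest of the paper, given $\psi$, we fix covers $(\A_{\tau,i})_{\tau\in D}$ of $\sem\psi$ and $(\A'_{\tau,i})_{\tau\in D'}$ of $\sem{\neg\psi}$, both of width $B$. Let $\mathbb A$ be the list of all their sides. Its total size is at most
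\[N:=2nB2^B\le g(k-1,\poly(m)).\]
The \emph{type} of a word is the set of members of $\mathbb A$ that accept it. A subset of $\mathbb A$ is \emph{realisable} if it is the type of a word.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item Whether $\bar w\in\sem\psi$ depends only on the types of $w_1,\dots,w_n$, and can be computed from them in time $\poly(N)$. Hence, for every prefix, $\T\models Q_1x_1\dots Q_nx_n.\psi$ depends only on the set of types occurring in $\T$.
\item Realisability of $t\subseteq\mathbb A$ is decidable in space $\poly(N)$. Whether a trace of $\K$ has type $t$ is decidable in nondeterministic space $\poly(N)+O(\log|\K|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), search for $\tau\in D$ such that $\A_{\tau,i}$ is in the type of $w_i$ for all $i$. For (2), intersect the automata in $t$ with the complements of the others and apply Proposition~\ref{prop:apa}.
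\end{proof}

The upper bounds below use nothing about $\psi$ except that its graph is $k$-context-bounded. They therefore also apply to approximate analyses in the style of \cite{GMO}, where an arbitrary formula is evaluated with plays cut off after $k$ contexts. Counting contexts in the nodes gives a $k$-context-bounded graph of polynomial size.

\subsection{Long Words with Few Contexts}\label{sec:enc}

We now prepare the lower bounds. Fix a finite set $\Delta\supseteq\{0,1\}$. For a parameter $h\ge1$, let $h_j=g(j,h)$. The alphabet contains $\#$, $\bot$ and, for $1\le\ell\le k$, brackets $\op_\ell,\cl_\ell$ and a copy $\Gamma_\ell$ of $\Delta^6$. It does not depend on $h$. The six components of a letter are its \emph{tracks}. Numbers are written with the least significant bit first.

A \emph{$1$-block} is a word $\op_1\gamma_0\dots\gamma_{h-1}\cl_1$ with $\gamma_i\in\Gamma_1$. The \emph{content} of an $\ell$-block is its subsequence of letters from $\Gamma_\ell$, and the tracks of the block are those of its content. A block is a \emph{counter} if tracks 1 and 2 are binary and track 2 is track 1 plus one, with wrap-around. The \emph{value} of a counter is the number on track 1. An \emph{$(\ell+1)$-block} is a word
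\[\op_{\ell+1}\,A_0\gamma_0\,A_1\gamma_1\dots A_e\gamma_e\,\cl_{\ell+1},\]
where $\gamma_i\in\Gamma_{\ell+1}$, the $A_i$ are counters of level $\ell$, $A_0$ has value $0$, and $A_e$ is the only one whose track 1 consists of ones.

Every $1$-block is \emph{exact}. An $(\ell+1)$-block is exact if each $A_i$ is exact and has value $i$. The content of an exact $\ell$-block has length $h_{\ell-1}$. Two blocks are \emph{linked} if track 2 of the first equals track 1 of the second.

A \emph{frame} is a word
\[u_1\dots u_a\,\#\,v_1\dots v_b\,\bot^\omega\qquad(a\ge1,\ b\ge0)\]
with $(k-1)$-blocks $u_i$ and $k$-blocks $v_i$. Two $\ell$-blocks in it are \emph{neighbours} if neither $\#$ nor another $\ell$-block lies between them. A frame is \emph{$\ell$-correct} if, for all $j<\ell$, neighbouring $j$-blocks are linked. A $k$-correct frame is a \emph{record}.

By induction on the level, all blocks of level at most $\ell$ in an $\ell$-correct frame are exact. Conversely, since counters wrap around, a frame is a record if all its blocks are exact and each $u_i$ is linked to $u_{i+1}$. Apart from the length of $1$-blocks, being a frame is a fixed $\omega$-regular property. So it is expressed by a one-variable formula $\fm{Frame}(x)$ of size $\poly(h)$.

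For a letter or set of letters $\Lambda$, the formula $\Lambda^x$ tests the current letter of $x$. The formula $x[s]{=}\delta$ says that this letter has $\delta$ on track $s$. We abbreviate
\begin{align*}
\alpha\U_x\beta&:=\mu X.(\beta\lor(\alpha\land\nx_xX)),&
\G_x\alpha&:=\nu X.(\alpha\land\nx_xX),\\
\langle\Lambda\rangle_x\alpha&:=\neg\Lambda^x\U_x(\Lambda^x\land\alpha),&
\fm{next}_{\ell,x}\,\alpha&:=\nx_x\langle\{\op_\ell,\#\}\rangle_x(\op_\ell^x\land\alpha).
\end{align*}
At the opening bracket of an $\ell$-block, $\fm{next}_{\ell,x}$ moves to its right neighbour and fails if there is none. Let $\fm{cell}_\ell^{s,\delta}(x):=\langle\Gamma_\ell\rangle_x\,x[s]{=}\delta$ and $\fm{inner}_\ell(x):=\op_\ell^x\land\fm{next}_{\ell,x}\,\fm{true}$. With $\delta$ ranging over $\Delta$, we define
\begin{align*}
\fm{eq}_1^{s,r}(x,y)&:=\bigwedge_{i=1}^h\bigvee_\delta\big(\nx_x^i\,x[s]{=}\delta\land\nx_y^i\,y[r]{=}\delta\big),\\
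\fm{Link}_1(x,y)&:=\G_x\Big(\fm{inner}_1(x)\to\bigwedge_{i=1}^h\bigvee_\delta\big(\nx_x^i\,x[2]{=}\delta\land\fm{next}_{1,x}\nx_x^i\,x[1]{=}\delta\big)\Big),
\end{align*}
and, for $2\le\ell\le k$,
\begin{align*}
\fm{read}_\ell^{s,\delta,r}(x,y)&:=\neg\cl_\ell^x\U_x\big(\op_{\ell-1}^x\land\fm{eq}_{\ell-1}^{1,r}(x,y)\land\fm{cell}_\ell^{s,\delta}(x)\big),\\
\fm{eq}_\ell^{s,r}(x,y)&:=\Big(\op_{\ell-1}^x\to\bigvee_\delta\big(\fm{cell}_\ell^{s,\delta}(x)\land\fm{read}_\ell^{r,\delta,1}(y,x)\big)\Big)\U_x\cl_\ell^x,\\
\fm{link}_\ell(x,y)&:=\G_x\Big(\fm{inner}_\ell(x)\to\bigvee_\delta\big(\fm{read}_\ell^{2,\delta,1}(x,y)\land\fm{next}_{\ell,x}\,\fm{read}_\ell^{1,\delta,1}(x,y)\big)\Big),\\
\fm{Link}_\ell(x,y)&:=\G_y\big(\op_{\ell-1}^y\to\fm{link}_\ell(x,y)\big).
\end{align*}
Each level uses a constant number of formulas of the level below, so all these formulas have size $\poly(h)$. A formula has \emph{shape} $(x,y;j)$ if the directions along each of its paths form a word in $x^*y^*x^*\cdots$ with $j$ factors. Such a formula is $j$-context-bounded. A variable \emph{points to} a block if it is at the opening bracket of that block.

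\begin{lemma}\label{lem:enc}
\begin{enumerate}
\item If $x$ and $y$ point to exact $\ell$-blocks, then $\fm{eq}_\ell^{s,r}(x,y)$ holds iff track $s$ of the first equals track $r$ of the second. The formula has shape $(x,y;\ell+1)$.
\item If $x$ points to an exact $\ell$-block and $y$ to an exact $(\ell-1)$-block, then $\fm{read}_\ell^{s,\delta,r}(x,y)$ holds iff track $r$ of the second is a binary number $i$ and track $s$ of the first has $\delta$ at position $i$. The formula has shape $(x,y;\ell)$.
\item If $x$ is an $\ell$-correct frame and $y$ points to an exact counter of level $\ell-1$ and value $i$, then $\fm{link}_\ell(x,y)$ holds iff neighbouring $\ell$-blocks of $x$ satisfy the linking condition at position $i$. The formula has shape $(x,y;\ell)$.
\item If $1\le\ell<k$ and $x,y$ are $\ell$-correct frames, then $\fm{Link}_\ell(x,y)$ holds iff $x$ is $(\ell+1)$-correct. The formula has shape $(y,x;\ell+1)$.
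\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (4) are immediate for $\ell=1$. Let $\ell\ge2$ and assume (1) for $\ell-1$.

The formula $\fm{read}_\ell$ searches the block of $x$ for the counter that equals track $r$ at $y$, and inspects the letter after this counter. It puts steps of $x$ in front of a formula of shape $(x,y;\ell)$, which preserves that shape. This proves (2).

The formula $\fm{eq}_\ell$ visits every counter in the block of $x$ and compares the following letter with the letter at the same position in the block of $y$. It puts steps of $x$ in front of shape $(y,x;\ell)$, which gives $(x,y;\ell+1)$. This proves (1). Item (3) follows directly from (2).

For (4), note that $\ell<k$. Hence $y$ contains an exact $\ell$-block, and every $(\ell-1)$-block of $y$ lies inside an $\ell$-block. So the $(\ell-1)$-blocks of $y$ are exact counters, and all values occur among them. Now apply (3).
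\end{proof}

By induction with item (4), for $1\le\ell\le k$ the $k$-context-bounded formula
\[\fm{Rec}_\ell(x,y):=\fm{Frame}(x)\land\fm{Frame}(y)\land\bigwedge_{j<\ell}\big(\fm{Link}_j(x,y)\land\fm{Link}_j(y,x)\big)\]
holds iff both $x$ and $y$ are $\ell$-correct frames. We write $\fm{Rec}$ for $\fm{Rec}_k$.

A record is \emph{keyed} if $a=1$, $b\ge1$ and $u_1$ is a counter. The value of $u_1$ is its \emph{key}. A one-variable formula $\fm{Key}(x)$ expresses these conditions. Let
\[\fm{Succ}(x,y):=\fm{Rec}(x,y)\land\fm{Key}(x)\land\fm{eq}_{k-1}^{2,1}(x,y).\]

\begin{lemma}\label{lem:keys}
If $\T\models\forall x\exists y.\fm{Succ}(x,y)$, then $\T$ consists of keyed records, and every key $0,\dots,h_{k-1}-1$ occurs in $\T$.
\end{lemma}

\begin{proof}
Every member is a keyed record. The set of keys is non-empty and closed under adding one modulo $h_{k-1}$.
\end{proof}

Finally, let $\ell\in\{k-1,k\}$, and let $M$ be a fixed one-tape Turing machine that uses space $g(\ell-1,\poly)$. Given an input, we choose $h$ polynomial in its length so that configurations fit on one track of an exact $\ell$-block. The step relation between two tracks is recognised by a fixed finite automaton. That a track holds the initial configuration is expressed by a one-variable formula of polynomial size.

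For deterministic $M$, we thus have a one-variable formula $\fm{Run}_\ell(x)$ about the sequence $u_1,\dots,u_a$ if $\ell=k-1$, and about $v_1,\dots,v_b$ if $\ell=k$. It says that the sequence is non-empty, track 1 of its first block is the initial configuration, track 2 of each block is the successor of track 1, and track 2 of its last block is accepting. Then $M$ accepts iff there is a record that satisfies $\fm{Run}_\ell$ and in which neighbouring blocks of this sequence are linked.

\section{Model Checking}\label{sec:mc}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
case & bounds in \cite{GMO} & this paper\\
\midrule
$d=0$ & $(k-2)\cls{EXPSPACE}$-complete & unchanged\\
$d\ge1$ & in $(d+k-2)\cls{EXPSPACE}$, & $(k-1)\cls{EXPSPACE}$-complete\\
 & $(k-1)\cls{EXPSPACE}$-hard & \\
$d$ unbounded & decidable & $(k-1)\cls{EXPSPACE}$-complete\\
fixed formula, $d\geq1$ & in space $g(d-1,\poly(|\K|))$ & in $\cls{NLOGSPACE}$\\
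\bottomrule
\end{tabular}
\caption{Model checking with $k$ contexts and alternation depth $d$.}\label{tab:mc}
\end{table}

Types allow us to evaluate the prefix without applying any automaton construction to it. Table~\ref{tab:mc} compares the result with the earlier bounds.

\begin{theorem}\label{thm:mc}
Model checking $k$-context-bounded $\Hmu$ formulas is in $(k-1)\cls{EXPSPACE}$. It is hard for this class for every fixed prefix that contains both quantifiers, even for a fixed Kripke structure. For every fixed formula, it is in $\cls{NLOGSPACE}$.
\end{theorem}

\begin{proof}
Evaluate the prefix recursively. For each variable, enumerate the subsets of $\mathbb A$ and skip those that are not the type of a trace of $\K$. When every variable has a type, evaluate $\psi$. By Lemma~\ref{lem:types}, this is correct and uses space $\poly(N,|\K|)$.

If the formula is fixed, we discard the propositions that it does not mention. Then $N$ is a constant, and the answer is a fixed Boolean combination of $\cls{NLOGSPACE}$ queries to $\K$. This class is closed under Boolean operations by the Immerman--Szelepcs\'enyi theorem.

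For hardness, let $M$ be a deterministic machine for a $(k-1)\cls{EXPSPACE}$-complete language. Let $\K$ generate all words that start with $\op_{k-1}$, and consider
\begin{align*}
\exists x\forall z.\ &\fm{Frame}(x)\land\fm{Run}_k(x)\land\bigwedge_{\ell<k}\big(\fm{Rec}_\ell(x,z)\to\fm{Link}_\ell(x,z)\big)\\
&\land\big((\fm{Rec}(x,z)\land\fm{Key}(z))\to\fm{link}_k(x,z)\big).
\end{align*}
The formula is $k$-context-bounded by Lemma~\ref{lem:enc}. If $M$ accepts, a record with the accepting computation is a witness for $x$, by items (3) and (4) of that lemma.

Conversely, let $x$ be a witness. It is a frame and hence $1$-correct. Taking $z=x$ shows by induction that it is $\ell$-correct for all $\ell\le k$. Taking for $z$ one keyed record for each key shows that $v_1,\dots,v_b$ are linked. So $M$ accepts.

Negation gives hardness for $\forall\exists$. All other prefixes with both quantifiers are obtained by adding unused variables.
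\end{proof}

The last bound is also optimal, since $\exists x.\langle\Lambda\rangle_x\fm{true}$ expresses reachability. By the space hierarchy theorem, the problem is not $(d+k-2)\cls{EXPSPACE}$-hard for any $d\ge2$.

\section{Satisfiability}\label{sec:sat}

\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
row & prefixes & complexity & hard already for\\
\midrule
1 & $\exists^*\forall^*$, \ $\forall\exists$ & $(k-2)\cls{EXPSPACE}$ & any two quantifiers\\
2 & $\forall\exists^*$ & $(k-1)\cls{EXPTIME}$ & $\forall\exists\exists$\\
3 & $\exists^*\forall^*\exists^*$, \ $\exists^*\forall\exists\forall^*$ & $(k-1)\cls{EXPSPACE}$ & $\exists\forall\exists$, \ $\forall\forall\exists$, \ $\forall\exists\forall$\\
4 & $\exists^*\forall\exists^*\forall^*$ & $k\cls{EXPTIME}$ & $\forall\exists\exists\forall$\\
5 & all & $k\cls{NEXPTIME}$ & $\forall\forall\exists\forall$, \ $\forall\exists\forall\exists$\\
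\bottomrule
\end{tabular}
\caption{Satisfiability with $k$ contexts. Only $\exists^*\forall^*$ is treated in \cite{GMO}.}\label{tab:sat}
\end{table}

In contrast to model checking, satisfiability is sensitive to the precise order of the quantifiers.

\begin{theorem}\label{thm:sat}
Let $P$ be a prefix of length at least two. Satisfiability of $k$-context-bounded $\Hmu$ formulas with prefix $P$ is complete for the class in the first row of Table~\ref{tab:sat} that contains $P$.

The upper bounds also hold when the prefix is part of the input and ranges over a row, with the exception of $\exists^*\forall^*$ for $k=2$. In particular, satisfiability of the whole fragment is $k\cls{NEXPTIME}$-complete.
\end{theorem}

Since the fragment is closed under Boolean operations, implication and equivalence of context-bounded formulas are decidable as well. The next two subsections prove the theorem.

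\subsection{Upper Bounds}

Let $\varphi$ have quantifier-free part $\psi$. When convenient, we add an unused leading existential variable.

\medskip\noindent\textbf{All prefixes.}
Guess a non-empty set of at most $2^N$ types, check that each is realisable, and evaluate $\varphi$ over this set. By Lemma~\ref{lem:types}, this is correct and takes nondeterministic time $2^{\poly(N)}$. So the problem is in $k\cls{NEXPTIME}$.

\medskip\noindent\textbf{$\exists^*\forall\exists^*\forall^*$ and $\exists^*\forall\exists\forall^*$.}
Let $\varphi=\exists\bar x\,\forall x\,\exists\bar y\,\forall\bar z.\psi$ with $\bar x$ non-empty. Consider $S\subseteq\mathbb A$ and an assignment of types $t_i$ to the variables $i$ among $\bar x,x,\bar y$. We say that $R_S$ holds for this assignment if there is no $\tau\in D'$ with $\A'_{\tau,i}\in t_i$ for all these variables and $\A'_{\tau,j}\in S$ for all variables $j$ in $\bar z$.

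If $S$ is the union of the types occurring in $\T$, then $R_S$ holds iff $\forall\bar z.\psi$ holds in $\T$. This is because the variables of $\bar z$ can be placed in their sides of a rectangle independently. Moreover, $R_S$ remains true when $S$ shrinks. Therefore $\varphi$ is satisfiable iff there are $S$, types $\bar s$ for $\bar x$, and a set $Z$ of realisable types such that
\begin{itemize}
\item all members of $Z$ are subsets of $S$, and $Z$ contains the types $\bar s$;
\item for each $t\in Z$ there is a tuple $\bar t$ over $Z$ with $R_S(\bar s,t,\bar t)$.
\end{itemize}
Enumerate $S$ and $\bar s$. Start with all realisable subsets of $S$, repeatedly delete types that violate the second condition, and check that $\bar s$ survives. This takes time $2^{\poly(N)}$, which gives $k\cls{EXPTIME}$.

If $\bar y$ is a single variable, $R_S(\bar s,\cdot,\cdot)$ is a graph on the realisable subsets of $S$. Then $Z$ exists iff every member of $\bar s$ is a vertex from which a cycle is reachable. This is decidable in space $\poly(N)$, which gives $(k-1)\cls{EXPSPACE}$.

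\medskip\noindent\textbf{$\exists^*\forall^*\exists^*$.}
Let $\T$ be a model. Form $\T'\subseteq\T$ from witnesses for the leading existential variables and, for each automaton in $\mathbb A$ that accepts a member of $\T$, one such member. Given values in $\T'$ for the universal variables, choose witnesses in $\T$ for the remaining ones. The resulting tuple lies in a rectangle of $\sem\psi$. Each of the remaining witnesses can be replaced by the representative of its side without leaving this rectangle. So $\T'$ is a model with at most $n+N$ traces. Guessing and checking their types takes space $\poly(N)$.

\medskip\noindent\textbf{$\forall\exists^*$ and $\forall\exists$.}
Let $n\ge2$. Here we can work with indices in place of types. Call $Z\subseteq D$ \emph{closed} if for all $\tau\in Z$ and $i\ge2$ there is $\tau'\in Z$ with $\Lg(\A_{\tau,i})\cap\Lg(\A_{\tau',1})\ne\emptyset$.

If $Z$ is closed and non-empty, then $\bigcup_{\tau\in Z}\Lg(\A_{\tau,1})$ is non-empty and is a model. Conversely, for a model $\T$, let $Z$ consist of the rectangles all of whose sides accept some member of $\T$. Every member of $\T$ is accepted by the first side of a rectangle in $Z$. So $Z$ is non-empty and closed.

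The greatest closed set can be computed by deletion in time $2^{\poly(B)}$, which gives $(k-1)\cls{EXPTIME}$. For $n=2$, we only need to find a cycle in a graph on $D$. This takes space $\poly(B)$, which gives $(k-2)\cls{EXPSPACE}$.

\medskip\noindent\textbf{$\exists^*\forall^*$.}
As in \cite{FH16,GMO}, a model can be restricted to the witnesses of its $e\ge1$ existential variables. For each of the at most $e^n$ ways of assigning these witnesses to the universal variables, guess a rectangle. For each witness, check that the sides required of it have a common word. This takes space $\poly(Be^n)$, which is at most $g(k-2,\poly(m))$ if $k\ge3$ or the prefix is fixed.

\subsection{Lower Bounds}

It suffices to treat the last column of Table~\ref{tab:sat}, because unused variables can be inserted anywhere. Indeed, each prefix of length at least two contains, as a subsequence, an entry of the first row to which it belongs. For row 2, the prefix is $\forall\exists^b$ with $b\ge2$. For row 3, it is $\exists^e\forall^a\exists^b$ with $a,b\ge1$ and $e+a\ge2$, or $\exists^e\forall\exists\forall^c$ with $c\ge1$. For row 4, it is $\exists^e\forall\exists^b\forall^c$ with $b\ge2$ and $c\ge1$. For row 5, it either contains $\forall\exists\forall\exists$ or has the form $\exists^e\forall^a\exists^b\forall^c$ with $a\ge2$ and $b,c\ge1$.

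All formulas below are $k$-context-bounded by Lemma~\ref{lem:enc}. In each case, $M$ is a machine for a complete language of the class in question.

\medskip\noindent\textbf{Row 1.}
Let $M$ be deterministic with space $h_{k-2}$. Take $\fm{Rec}(x,y)\land\fm{Run}_{k-1}(x)$ under any two quantifiers. If $M$ accepts, the singleton containing a record with its computation is a model. Conversely, any model contains a pair satisfying this formula. Then $x$ is a record, so $u_1,\dots,u_a$ are linked and $M$ accepts.

\medskip\noindent\textbf{Row 3.}
Let $M$ be deterministic with space $h_{k-1}$, and put $\chi:=\fm{Run}_k(x)\land\fm{link}_k(x,z)$. Consider
\[
\exists x\forall z\exists y.\,\fm{Succ}(z,y)\land\chi,\qquad
\forall x\forall z\exists y.\,\fm{Succ}(z,y)\land\chi,\qquad
\forall x\exists y\forall z.\,\fm{Succ}(x,y)\land\chi.
\]
If $M$ accepts, the keyed records that carry its computation form a model of each formula. Conversely, Lemma~\ref{lem:keys} applies to any model of one of them. So some record $x$ satisfies $\chi$ for all keys $z$, and $M$ accepts.

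\medskip\noindent\textbf{Rows 2 and 4.}
Let $M$ be alternating with space $h_{\ell-1}$, where $\ell=k-1$ for row 2 and $\ell=k$ for row 4. We may assume that all computations from the initial configuration $c_{\mathrm{in}}$ halt and that non-halting configurations have two successors.

No existential variable is available to place $c_{\mathrm{in}}$ in the model. We therefore attach a flag $0$ or $1$ to configurations, repeated in every letter. The following triples are \emph{valid}:
\begin{itemize}
\item $((1,c),(1,c_{\mathrm{in}}),(0,c))$ for every configuration $c$;
\item $((0,c),(1,c_1),(1,c_2))$ if $c$ is universal with successors $c_1,c_2$, or $c$ is existential and $c_1=c_2$ is a successor, or $c$ is accepting and $c_1=c_2=c$.
\end{itemize}
Then $M$ accepts iff there is a non-empty set $Z$ in which every member is the first component of a valid triple over $Z$. For one direction, take the configurations of an accepting computation tree with both flags. For the other, $Z$ has a member with flag $1$, so it contains $(1,c_{\mathrm{in}})$ and then $(0,c_{\mathrm{in}})$. Following valid triples from there produces an accepting tree, because all computations halt.

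A one-variable formula $\fm{Valid}(x)$ says that tracks $1,2,3$ of $u_1$ (row 2) or of $v_1$ (row 4) hold a valid triple. For row 2, take
\[\forall x\exists y\exists y'.\ \fm{Rec}(x,y)\land\fm{Valid}(x)\land\fm{eq}_{k-1}^{2,1}(x,y)\land\fm{eq}_{k-1}^{3,1}(x,y').\]
For row 4, we compare $k$-blocks one position at a time. Define
\begin{align*}
\fm{Read}^{s,\delta,r}(x,z)&:=\langle\op_k\rangle_x\,\fm{read}_k^{s,\delta,r}(x,z),\\
\fm{Eq}^{s,r}(x,y,z)&:=\bigvee_\delta\big(\fm{Read}^{s,\delta,1}(x,z)\land\fm{Read}^{r,\delta,1}(y,z)\big).
\end{align*}
For keyed records, $\fm{Eq}^{s,r}$ says that track $s$ of $v_1$ in $x$ and track $r$ of $v_1$ in $y$ agree at the key of $z$. Take
\[\forall x\exists y\exists y'\forall z.\ \fm{Succ}(x,y)\land\fm{Valid}(x)\land\fm{Eq}^{2,1}(x,y,z)\land\fm{Eq}^{3,1}(x,y',z).\]
Given $Z$, the records that carry valid triples over $Z$ form a model; in row 4 we take all such keyed records. Conversely, the first components of the triples in a model form a set $Z$ as required. In row 4, this uses Lemma~\ref{lem:keys} to see that $z$ runs through all positions.

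\medskip\noindent\textbf{Row 5.}
We reduce from Proposition~\ref{prop:tiling} with $W=h_k$. Coordinates have $h_{k-1}$ bits, so a point fits on one track of an exact $k$-block, with a pair of bits in each letter. A \emph{task} is a pair $(p,E)$ of a point and a symbol $E\in\{H,V\}$. Its \emph{target} is $p+(1,0)$ for $H$ and $p+(0,1)$ for $V$. Arrange the tasks in a cycle in lexicographic order. Writing $E$ into every letter, the successor and the target of a task can be checked by fixed finite automata.

Thus a one-variable formula $\fm{Tile}(x)$ of polynomial size can say the following about $v_1$:
\begin{itemize}
\item tracks 1 to 4 hold a task $(p,E)$, its successor, the point $p$ and the target $p'$;
\item tracks 5 and 6 hold tiles $\theta$ and $\theta'$ in every letter, with $(\theta,\theta')\in E$;
\item if $p=(i,0)$ with $i<e$, then $\theta=\theta_i$.
\end{itemize}
Define
\begin{align*}
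\fm{Next}(x,y,z):={}&\fm{Succ}(x,y)\land\fm{Tile}(x)\land\fm{Eq}^{2,1}(x,y,z),\\
\fm{Cons}(x,x',y):={}&\bigvee_{\theta\in\Theta}\big(\fm{cell}_k^{6,\theta}(x)\land\fm{cell}_k^{5,\theta}(x')\big)
\lor\bigvee_{\delta\ne\delta'}\big(\fm{Read}^{4,\delta,3}(x,y)\land\fm{Read}^{3,\delta',3}(x',y)\big).
\end{align*}
The second formula says that the tile $\theta'$ of $x$ is the tile $\theta$ of $x'$, or that track 3 of the block $u_1$ of $y$ names a position at which the target of $x$ and the point of $x'$ differ. This track is independent of the key, so one variable can serve as $y$ in both formulas. Consider
\[
\forall x\forall x'\exists y\forall z.\ \fm{Next}(x,y,z)\land\fm{Cons}(x,x',y),\qquad
\forall x\exists y\forall z\exists y'.\ \fm{Next}(x,y,z)\land\fm{Cons}(x,z,y').
\]

Given a tiling $f$, let $\T$ consist of all keyed records that satisfy $\fm{Tile}$ with $\theta=f(p)$ and $\theta'=f(p')$. The key, the task and track 3 of $u_1$ can be chosen independently in $\T$. Whenever two tiles differ, so do their points. Hence $\T$ satisfies both formulas.

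Conversely, let $\T$ satisfy one of them. By Lemma~\ref{lem:keys}, all keys occur. So the set of tasks in $\T$ is closed under successor, and all tasks occur. By $\fm{Cons}$, whenever the target of $x$ is the point of $x'$, the tile $\theta'$ of $x$ is the tile $\theta$ of $x'$. Since every point is a target, all records with point $p$ carry the same tile $\theta$, which we call $f(p)$. It also follows that $\theta'=f(p')$ in every record. The conditions in $\fm{Tile}$ now say that $f$ is a tiling. This completes the proof of Theorem~\ref{thm:sat}.\qed

\subsection{Boundary Cases}\label{sec:boundary}

We settle three cases that were excluded above. A single quantifier needs no discussion, as it gives the $\cls{PSPACE}$-complete problems of the linear-time $\mu$-calculus \cite{Vardi}.

\begin{proposition}
For $k=2$, satisfiability of $\exists^*\forall^*$ formulas with prefixes of unbounded length is $\cls{EXPSPACE}$-complete.
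\end{proposition}

\begin{proof}
Row 3 gives the upper bound. For hardness, let $M$ be deterministic with space $h_1$. Obtain $\fm{link}'$ from $\fm{link}_2$ by replacing $\fm{eq}_1^{1,1}(x,y)$ with $\bigwedge_{i=1}^h(\nx_x^i\,x[1]{=}1\leftrightarrow\op_1^{z_i})$. The first letters of $z_1,\dots,z_h$ now specify the position to be checked. Take
\[\exists x\exists y\forall z_1\dots\forall z_h.\ \fm{Rec}(x,x)\land\neg\op_1^y\land\fm{Run}_2(x)\land\fm{link}'.\]
Every choice of the $z_i$ specifies a position, and choices from $\{x,y\}$ specify all positions. So the formula is satisfiable iff $M$ accepts.
\end{proof}

The $(k-2)\cls{EXPSPACE}$ bound stated for $\exists^*\forall^*$ in \cite[Section~7]{GMO} should therefore be read with $k\ge3$.

\begin{proposition}
For $k=1$, model checking is $\cls{PSPACE}$-complete. Satisfiability for a fixed non-empty prefix is $\cls{PSPACE}$-complete on $\exists^*\forall^*$ and $\exists^*\forall\exists$, $\cls{EXPTIME}$-complete on $\exists^*\forall\exists\exists\exists^*$, and $\cls{NEXPTIME}$-complete otherwise.
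\end{proposition}

\begin{proof}
All step nodes have rank one. So the truth of $\psi$ depends only on the first letters $\bar a$ and on acceptance by the automata $G_p^{\bar a}$. In model checking there is one tuple $\bar a$, and for a fixed prefix there are polynomially many. Taking these automata and tests for the first letter as $\mathbb A$, Lemma~\ref{lem:types} holds with polynomial $N$. The algorithms for model checking, for all prefixes, and for $\exists^*\forall\exists^*$ and $\exists^*\forall\exists$ give the stated bounds. In the last two, $\bar z$ is empty, so we omit $S$ and evaluate $\psi$ on types directly. The case $\exists^*\forall^*$ is covered by $k=2$.

For hardness, use the encoding for $k=2$, in which $\fm{Rec}$ and $\fm{eq}_1$ have only one context. The formula for row 2 shows $\cls{EXPTIME}$-hardness of $\forall\exists\exists$. Every remaining prefix contains $\forall\forall\exists$ or $\forall\exists\forall$. For these, take $W=h_1$, let $\fm{Tile}$ speak about $u_1$, and quantify
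\[\fm{Rec}(x,y)\land\fm{Tile}(x)\land\fm{eq}_1^{2,1}(x,y)\land\Big(\fm{eq}_1^{4,3}(x,x')\to\bigvee_\theta\big(\fm{cell}_1^{6,\theta}(x)\land\fm{cell}_1^{5,\theta}(x')\big)\Big)\]
by $\forall x\forall x'\exists y$ or $\forall x\exists y\forall x'$. Correctness follows as in row 5.
\end{proof}

\begin{proposition}
Let $k\ge2$. If $\AP$ is part of the input and $|\Sigma|=2^{|\AP|}$ is not counted towards its size, the classification of Theorem~\ref{thm:sat} holds with $k+1$ in place of $k$ in all complexity classes.
\end{proposition}

\begin{proof}
For the upper bounds, $m$ is now exponential in the input size. For the lower bounds, give each $1$-block $2^h$ content letters, each carrying its position on fresh propositions $c^1,\dots,c^h$. A one-variable formula of polynomial size checks this numbering within $\fm{Frame}$. For $y$ at a letter of $\Gamma_1$, let
\[\fm{read}_1^{s,\delta,1}(x,y):=\neg\cl_1^x\U_x\Big(x[s]{=}\delta\land\bigwedge_i(c^i_x\leftrightarrow c^i_y)\Big).\]
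This formula has shape $(x,y;1)$. Define $\fm{eq}_1$, $\fm{link}_1$ and $\fm{Link}_1$ by the equations for general $\ell$, with $\Gamma_1$ in place of $\op_0$. Then $\fm{eq}_1$ and $\fm{Link}_1$ have the meanings and shapes claimed in Lemma~\ref{lem:enc}. All reductions therefore apply with $h_{j+1}$ in place of $h_j$.
\end{proof}

\section{The Unrestricted Logic}\label{sec:full}

Without a context bound, every alternation makes model checking harder. The first item below also covers the alternating asynchronous parity automata (AAPA) of \cite{GMO}. In that item, hardness is due to \cite[Sections~3 and~5]{GMO}.

\begin{theorem}\label{thm:full}
\begin{enumerate}
\item Satisfiability of $\Hmu$ and non-emptiness of AAPA are $\Sigma^1_2$-complete.
\item For every $d\ge0$, model checking formulas of alternation depth $d$ is $\Sigma^1_{d+2}$-complete if the first quantifier is existential, and $\Pi^1_{d+2}$-complete if it is universal. Hardness holds for a fixed structure with two states.
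\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For fixed $\bar w$, a position is given by a node and a tuple of offsets. So strategies and plays can be coded by sets of numbers. We have $\bar w\in\sem\psi$ iff there is a strategy of Eve such that every play consistent with it is winning. This is a $\Sigma^1_2$ statement, uniformly in $\psi$ and $\bar w$. Applying it to $\neg\psi$ shows that $\bar w\in\sem\psi$ is also $\Pi^1_2$.

A block of quantifiers over the traces of $\K$ is a set quantifier with an arithmetical guard. Choose the description of $\sem\psi$ whose first quantifier matches the last block. This leaves $d+2$ alternating set quantifiers, as required in (2).

An AAPA is non-empty iff there are words and a run on them all of whose paths are accepting, which is $\Sigma^1_2$. For satisfiability, closing one trace of a model under Skolem functions gives a countable model. Such a model is coded by one set, and the trace quantifiers become number quantifiers. The class $\Sigma^1_2$ is closed under number quantifiers and existential set quantifiers, which proves (1).

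\emph{Lower bound in (2).} By negation, it suffices to treat $\Sigma^1_{d+2}$. By the normal form theorem \cite[Chapter~16]{Rogers}, every set in this class has the form
\[\{e\mid\exists X_1\forall X_2\dots QX_{d+1}.\ \Phi(e,\bar X)\},\qquad X_i\in\{0,1\}^\omega.\]
Here $\Phi=\Psi$ if $Q=\forall$ and $\Phi=\neg\Psi$ if $Q=\exists$, where $\Psi$ states
\[\exists f\in\mathbb N^{\mathbb N}\ \forall j.\ R(e,\bar X{\restriction}j,f{\restriction}j)\]
for a recursive relation $R$.

From $e$ we compute a nondeterministic counter machine that reads each $X_i$ once from left to right and works in rounds. In round $j$, it checks $R$ on the prefixes stored so far and blocks if the check fails. Otherwise it reads one more bit of each $X_i$, guesses $f(j)$ in a loop, and returns to its initial state $q_0$. Then $\Psi$ holds iff some run visits $q_0$ infinitely often.

Let $\K$ be the complete graph on two states labelled $\emptyset$ and $\{a\}$. A trace $x_i$ encodes $X_i$ from its second letter on. For each counter, we use two further variables $y,y'$ and the formulas
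\begin{align*}
\fm{Same}(y,y')&:=\nu X.\big((a_y\leftrightarrow a_{y'})\land\nx_y\nx_{y'}X\big),\\
\fm{Aper}(y,y')&:=\fm{Same}(y,y')\land\nu X.\big(\nx_y\G_y\neg\fm{Same}(y,y')\land\nx_y\nx_{y'}X\big).
\end{align*}
The second says that $y$ and $y'$ are the same trace and that its suffixes are pairwise distinct. Such traces exist in $\K$. For them, $\fm{Same}$ holds exactly when the two offsets coincide. We represent the counter by the offset of $y$ minus the offset of $y'$.

Introduce a predicate $Y_q$ for each control state. An instruction that leads to state $q'$ is translated as follows:
\begin{center}
\begin{tabular}{ll}
increment & $\nx_yY_{q'}$\\
decrement of a non-zero counter & $\neg\fm{Same}(y,y')\land\nx_{y'}Y_{q'}$\\
test for zero & $\fm{Same}(y,y')\land\nx_y\nx_{y'}Y_{q'}$\\
read $1$ from $X_i$ & $a_{x_i}\land\nx_{x_i}Y_{q'}$\\
read $0$ from $X_i$ & $\neg a_{x_i}\land\nx_{x_i}Y_{q'}$
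\end{tabular}
\end{center}
Equate $Y_q$ with the disjunction of the instructions at $q$, and replace $Y_{q_0}$ on all right-hand sides by a new predicate $Z$. Eliminating the predicates $Y_q$ one at a time turns the $q_0$-component of the least solution into a formula $\chi(Z)$. It says that a round can be completed in a configuration satisfying $Z$.

Let $\fm{Guard}$ be the conjunction of $\fm{Aper}$ over all counters. Under this guard, $\fm{Acc}:=\nx_{x_1}\dots\nx_{x_{d+1}}\nu Z.\chi(Z)$ is equivalent to $\Psi$. Take the prefix $\exists x_1\forall x_2\dots Qx_{d+1}$ and quantify all counter variables by $Q$ after it. As the quantifier-free part, take $\fm{Guard}\to\fm{Acc}$ if $Q=\forall$, and $\fm{Guard}\land\neg\fm{Acc}$ if $Q=\exists$. The resulting formula has alternation depth $d$, and it holds in $\K$ iff $e$ belongs to the given set.
\end{proof}

\section{Conclusion}\label{sec:concl}

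For context-bounded $\Hmu$, the number of contexts determines the height of the complexity tower up to a small additive term. Quantifiers add at most one exponential to model checking and never make satisfiability undecidable. We determined the exact cost of every prefix for both problems. For the unrestricted logic, we determined the exact degree of satisfiability, and that of model checking at each alternation depth.

Our last reduction uses several variables in its innermost quantifier block. We leave open how many are needed, and in particular whether the prefix $\exists\forall$ with only two variables is already $\Sigma^1_3$-hard.

\end{document}
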